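\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\C}{\mathcal{C}}

\title{A short self-contained proof of the Bartoli--Denaux theorem\\
on small weight codewords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a prime power that is not prime. We prove that every word of weight
at most $(\lfloor\sqrt q\rfloor-1)\frac{q^n-1}{q-1}$ in the code of points and
hyperplanes of $\PG(n,q)$ is a linear combination of as few hyperplanes as its
weight allows. This contains the main theorem of Bartoli and Denaux and the
hyperplane case of its improvement by Adriaensen and Denaux. The proof consists
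of a linear independence argument and a counting argument. It uses neither the
planar theorem of Sz\H{o}nyi and Weiner nor induction on the dimension.
\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ and $q=p^h$ with $p$ prime and $h\ge2$. A $k$-dimensional
subspace of $\PG(n,q)$ has $\theta_k=1+q+\dots+q^k$ points. The code
$\C=\C_{n-1}(n,q)$ is the $\F_p$-span of the indicator functions $1_H$ of the
hyperplanes $H$. The weight $\wt(c)$ of $c\in\C$ is the size of its support.
We are interested in the following property of a codeword $c$.
\begin{quote}
$(\ast)$\quad $c$ is a linear combination, with non-zero coefficients, of
exactly $\lceil \wt(c)/\theta_{n-1}\rceil$ distinct hyperplanes.
\end{quote}

\paragraph{Previous results.} Property $(\ast)$ is known in these ranges.
\begin{itemize}
\item Sz\H{o}nyi and Weiner \cite[Theorem 4.3]{SW}: $n=2$, $q>27$, and
\[
\wt(c)<(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)\ \text{ if }h>2,
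\qquad
\wt(c)<\tfrac{(p-1)(p-4)(p^2+1)}{2p-1}\ \text{ if }h=2 .
\]
\item Bartoli and Denaux \cite[Theorem 1.5]{BD}: $n\ge3$, $q$ above an explicit
bound depending on $n$, and
\[
\wt(c)\le\Big(\Big\lfloor\tfrac{\sqrt q}{2^{n-2}}\Big\rfloor-1\Big)\theta_{n-1}
\ \text{ if }h>2,
\qquad
\wt(c)\le\Big(\Big\lfloor\tfrac{p}{2^{n}}\Big\rfloor-1\Big)\theta_{n-1}
\ \text{ if }h=2 .
\]
\item Adriaensen and Denaux \cite{AD}: $q\ge32$, and
\[
\wt(c)\le\big\lfloor\sqrt q-\tfrac32\big\rfloor\,\theta_{n-1}\ \text{ if }h>2,
\qquad
\wt(c)\le\tfrac{p-7}{2}\,\theta_{n-1}\ \text{ if }h=2 .
\]
\end{itemize}
The simplest earlier proof of the Bartoli--Denaux theorem that we know of is the
one in \cite{AD}. Like the original, it is an induction on the dimension that
starts from the Sz\H{o}nyi--Weiner theorem. It also uses the Bose--Burton theorem
and the expander mixing lemma. The Sz\H{o}nyi--Weiner theorem in turn rests on a
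resultant-type bound for greatest common divisors of polynomials, followed by
several rounds of counting.

\paragraph{What is new.} We prove the following directly from the definition of
$\C$.

\begin{theorem}
Every $c\in\C$ with $\wt(c)\le(\lfloor\sqrt q\rfloor-1)\,\theta_{n-1}$ has
property $(\ast)$.
\end{theorem}

The main contribution is the proof, in Sections 2--4. It quotes no earlier
result and treats all $n\ge2$ and all non-prime $q$ at once. The statement
contains the Bartoli--Denaux theorem in full, as well as the bound from
\cite{AD} above. For $q=p^2$ it more than doubles all three bounds, including the
planar one. For square $q$ the integer $\lfloor\sqrt q\rfloor-1$ is the largest
possible (see the final remark). We do not recover the slightly larger range of
\cite{SW} for $n=2$, $h>2$, and we do not treat the codes of $j$-spaces and
$k$-spaces that are also studied in \cite{AD}.

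\paragraph{Credit for ideas.}
For $n=2$, the inequality of Lemma~\ref{secant} is essentially that of
\cite[Sections 2--3]{SW}. We prove it differently, from identity \eqref{orth}.
That identity is an instance of Reed--Muller duality \cite{DGM}, and we use it
as a Cayley--Bacharach condition, in the spirit of \cite{Cou}. The division of
subspaces into sparse and dense ones comes from \cite{BD}. Second moments and
counts over the subspaces through a dense subspace are used in \cite{AD}. Here
one extremal parameter $\sigma$ ties these two counts together and replaces the
induction on the dimension. The closing pigeonhole step follows \cite{SW,AD}.

\section{One line bounds the weight}

\begin{lemma}\label{secant}
Let $S$ be the support of $c\in\C$. If a line $\ell$ contains exactly $s$ points
of $S$, then
\[
|S|\ \ge\ s+s(q+1-s)\,\theta_{n-2}.
\]
\end{lemma}

\begin{proof}
We may assume $1\le s\le q$. The $\theta_{n-2}$ planes through $\ell$ partition
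the points off $\ell$. So it suffices to show that each such plane $\pi$ contains
at least $s(q+1-s)$ points of $S\setminus\ell$.

Let $G$ be a form of degree $q-1$ over $\F_q$ in the coordinates of $\pi$. It is
a well-defined function on the points of $\pi$. Its sum over any line
$\langle u,v\rangle$ of $\pi$ is
\[
G(u)+\sum_{t\in\F_q}G(tu+v)=0,
\]
because $\sum_t t^e$ equals $0$ for $0\le e<q-1$ and $-1$ for $e=q-1$, and the
coefficient of $t^{q-1}$ in $G(tu+v)$ is $G(u)$. Adding up the $q+1$ lines through
a point shows that $G$ also sums to zero over $\pi$. Every hyperplane meets $\pi$
in a line or contains $\pi$, so
\begin{equation}\label{orth}
\sum_{P\in\pi}c(P)\,G(P)=0 .
\end{equation}
In particular, $G$ cannot be non-zero at exactly one point of $S\cap\pi$.

Choose coordinates $(x:y:z)$ on $\pi$ such that $\ell$ is $z=0$ and
$(1:0:0)\notin S$. Write the points of $S\cap\ell$ as $P_k=(a_k:1:0)$ for
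$1\le k\le s$, and let $A=\{(x,y):(x:y:1)\in S\}$. It suffices to show that the
$s(q+1-s)$ polynomials
\[
f_{ij}=y^j\prod_{k<i}(x-a_ky)\qquad(1\le i\le s,\quad 0\le j\le q-s)
\]
are linearly independent over $\F_q$ as functions on $A$.

Suppose that a non-trivial combination $\sum\lambda_{ij}f_{ij}$ vanishes on $A$.
Among the pairs with non-zero coefficient, choose $(I,J)$ with $I+J$ largest and,
subject to this, with $I$ smallest. Put
\[
G=y^{q-s-J}\prod_{k>I}(x-a_ky)\cdot
\sum_{\lambda_{ij}\ne0}\lambda_{ij}\,f_{ij}\,z^{I+J-i-j}.
\]
This is a form of degree $(q-s-J)+(s-I)+(I+J-1)=q-1$, and it vanishes on
$(S\cap\pi)\setminus\ell$. Now evaluate it at $P_1,\dots,P_s$. The terms with
$i+j<I+J$ vanish, since $z=0$. The terms with $i>I$ vanish, since together with
the factor in front they contain all $s$ factors $x-a_ky$. The only other term is
$\lambda_{IJ}\,y^{q-s}\prod_{k\ne I}(x-a_ky)$, which is non-zero at $P_I$ and zero
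at every other $P_k$. This contradicts \eqref{orth}.
\end{proof}

\section{A small support nearly contains a hyperplane}

From now on, $r=\sqrt q\ge2$ and $m=\lfloor r\rfloor-1$. Note that $m(m+1)<q$.

\begin{lemma}\label{dense}
Let $S$ be the support of a codeword, with $0<|S|\le m\theta_{n-1}$. Then some
hyperplane has fewer than $\theta_{n-1}/(r+1)$ points outside $S$.
\end{lemma}

\begin{proof}
Give each non-empty subspace $U$ the density $d(U)=|S\cap U|/|U|$, and let
\[
\sigma=\max_U\ \min\{d(U),\,1-d(U)\}\ \le\ \tfrac12 .
\]
The density of the whole space is positive and less than $m/q<\frac12$. Hence
$\sigma>0$, and the maximum is attained by a subspace $V$ of dimension at least
one.

\medskip\noindent\emph{Step 1: a lower bound on $|S|$.}
Take a uniformly random line of $V$, and let $s$ be its number of points in $S$.
Then $\E[s]=(q+1)d(V)\ge(q+1)\sigma$. A random ordered pair of distinct points on
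this line is a uniformly random ordered pair of distinct points of $V$. The
probability that the first is in $S$ and the second is not is therefore
\begin{equation}\label{pairs}
\frac{\E[s(q+1-s)]}{q(q+1)}
=\frac{|V\cap S|\,|V\setminus S|}{|V|\,(|V|-1)}\ \ge\ \sigma(1-\sigma).
\end{equation}
Averaging Lemma~\ref{secant} over the lines of $V$ gives
\begin{equation}\label{lower}
|S|\ \ge\ (q+1)\sigma+(q+1)\sigma(1-\sigma)\cdot q\theta_{n-2}.
\end{equation}

\noindent\emph{Step 2: $\sigma<1/(r+1)$.}
A line with $m+1\le s\le q-m$ would have $s(q+1-s)\ge(m+1)(q-m)>mq$, and
Lemma~\ref{secant} would give $|S|>m+mq\theta_{n-2}=m\theta_{n-1}$. So on every
line, either $s$ or $q+1-s$ is at most $m\le r-1$. By \eqref{pairs},
\[
\sigma(1-\sigma)\ \le\ \frac{(r-1)(q+2-r)}{q(q+1)}\ <\ \frac{r}{(r+1)^2}.
\]
(With denominators cleared, the last inequality reads $r(r-1)^2+2>0$.) The
right-hand side is the value of $x(1-x)$ at $x=1/(r+1)$. This function is
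increasing on $[0,\frac12]$, so $\sigma<1/(r+1)$.

\medskip\noindent\emph{Step 3: a largest dense subspace is a hyperplane.}
By the definition of $\sigma$, every non-empty subspace is either \emph{sparse}
($d\le\sigma$) or \emph{dense} ($d\ge1-\sigma$). A point of $S$ is dense, and the
whole space is not. Let $U$ be a dense subspace of largest dimension $k$. If
$k=n-1$, we are done by Step 2. So suppose that $k\le n-2$.

Put $e(X)=|S\cap X|-\sigma|X|$, so that $e(U)\ge(1-2\sigma)\theta_k$. There are
$\theta_{n-k-1}=1+q\theta_{n-k-2}$ subspaces $W$ of dimension $k+1$ through $U$.
They are all sparse, and they partition the points off $U$. Since
$\theta_{n-k-2}\,\theta_k\ge\theta_{n-2}$, we get
\[
0\ \ge\ \sum_W e(W)\ =\ |S|-\sigma\theta_n+q\theta_{n-k-2}\,e(U)
\ \ge\ |S|-\sigma\theta_n+(1-2\sigma)\,q\theta_{n-2}.
\]
As $\theta_n=q+1+q^2\theta_{n-2}$, this says
\[
|S|\ \le\ (q+1)\sigma+\big((q+2)\sigma-1\big)\cdot q\theta_{n-2}.
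\]
Comparison with \eqref{lower} gives $(q+1)\sigma(1-\sigma)\le(q+2)\sigma-1$.
Rearranging and using Step 2, we reach the contradiction
\[
1\ \le\ \sigma+(q+1)\sigma^2\ <\ \frac{q+r+2}{q+2r+1}\ <\ 1. \qedhere
\]
\end{proof}

\section{Proof of the Theorem}

We use induction on $\wt(c)$. The zero word is the empty combination, so let
$0<\wt(c)\le m\theta_{n-1}$. Take a hyperplane $H$ as in Lemma~\ref{dense}. Since
$q$ is not prime, we have $p\le r$, so $c$ has fewer than $\theta_{n-1}/p$ zeros
on $H$. On the other hand, $c$ takes some value $\alpha\in\F_p$ at least
$\theta_{n-1}/p$ times on $H$. Hence $\wt(c-\alpha1_H)<\wt(c)$.

By induction, $c-\alpha1_H$ is a combination of at most $m$ hyperplanes. So $c$ is
a combination, with non-zero coefficients, of $t\le m+1$ distinct hyperplanes. The
support of $c$ lies in their union and contains every point that lies on exactly
one of them. Since $t(t-1)\le m(m+1)<q$,
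\[
t\,\theta_{n-1}\ \ge\ \wt(c)\ \ge\ t\,\theta_{n-1}-t(t-1)\,\theta_{n-2}
\ >\ (t-1)\,\theta_{n-1}.
\]
Thus $t=\lceil\wt(c)/\theta_{n-1}\rceil$. \qed

\begin{remark}[Sharpness]
For square $q=r^2$, a known example (see \cite{AD}) shows that the factor $r-1$
in the Theorem cannot be replaced by $r$. A Hermitian curve in a plane $\pi$ has
$r^3+1$ points, at most $r+1$ on any line, and its indicator is an $\F_p$-linear
combination of lines of $\pi$ \cite{BBW}. Replace each of these lines by its span
with a fixed complement of $\pi$. This gives a word $c\in\C$ that restricts to the
indicator of the curve on $\pi$, with
$\wt(c)\le rq^{n-1}+\theta_{n-2}\le r\theta_{n-1}$.

If $c$ had property $(\ast)$, this indicator would be a constant plus a
combination of at most $r$ lines. The constant would be zero, because the curve
and the lines cover at most $2r^3+r+1<\theta_2$ points. One of the lines would
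then contain at least $q+2-r>r+1$ points of the curve, which is impossible.
\end{remark}

\end{document}
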